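\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\def \CC {\mathbb C}
\def \EE {\mathbb E}
\def \cH {\mathcal H}
\def \cK {\mathcal K}
\def \eps {\varepsilon}
\def \d {\,{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\myparagraph}[1]{\paragraph{#1.}}

\begin{document}

\title{\bf Unentangled Quantum Simultaneous Messages\\ Obey a Rectangle Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag and Regev asked whether quantum simultaneous messages can be exponentially stronger than
classical two-way communication in computing a function. Without shared entanglement the question is open,
and we do not settle it. We prove that their method cannot give such a separation: a two-sided
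rectangle bound relative to a product distribution is also a lower bound for unentangled quantum
simultaneous messages. Moreover, if $Q$ qubits suffice to tell a distribution from a product
distribution, then so does a union of $O(2^Q)$ rectangles. For two natural families of protocols we
obtain randomized classical simulations as well.
\end{abstract}

\section{Introduction}

In communication complexity, Alice and Bob each hold part of an input and wish to evaluate a function
of the whole while sending few bits. It is one of the rare settings in which an exponential advantage
of quantum over classical computation can be proved without assumptions. Raz~\cite{Raz99} gave a partial
function that has a quantum protocol of logarithmic cost and needs polynomially many classical bits.
Klartag and Regev~\cite{KR11} showed that a single quantum message is enough for this. Their problem,
Vector in Subspace, has since been given a tight classical bound~\cite{Wang26}, and an exponential
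separation using two quantum messages is now known even for a total function~\cite{Gav26a}.

There is a still weaker way to communicate. In the \emph{simultaneous message} model each player sends
one message to a referee, who has no input and must announce the answer. Following
Gavinsky~\cite{Gav20}, we call a quantum protocol of this form \emph{bare} if the players share no
entanglement. (We do allow shared randomness.) Klartag and Regev asked for a separation in the
simultaneous model, and remarked that there might not be one. The part of their question that remains is this:
\begin{quote}
\emph{Is there a partial function that has an efficient bare protocol but no efficient classical
two-way protocol?}
\end{quote}

Several results come close to a positive answer. Gavinsky obtained the separation for a function when
entanglement is shared~\cite{Gav16} (see also~\cite{GRT}), for a relation when it is not~\cite{Gav20},
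and for a function when the classical protocol is also simultaneous~\cite{Gav19}. He recently found
a quadratic advantage of bare protocols over classical one-way protocols for a total
function~\cite{Gav26b}. Less is known in the other direction. Protocols that consist of repeated swap
tests can be simulated classically~\cite{Yao03,GKW06}. Closest to our work, Arunachalam and
Girish~\cite{AG23} bounded the Fourier growth of bare protocols, and deduced that the Forrelation
problem of~\cite{GRT}, which is easy with entanglement, is hard without it.

Here we show that this last phenomenon is general. The classical lower bound in~\cite{KR11} comes from
a sampling theorem, which says that the ``yes'' and ``no'' distributions give every rectangle almost
the same weight as a certain product distribution does. Our main result is that \emph{every estimate of
this form also rules out bare protocols}, with the same bound up to a constant factor
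(Theorem~\ref{thm:lower}). Nothing is assumed about the function, the messages or the referee.
The same inequality gives a simulation. If a bare protocol of cost $Q$ distinguishes some distribution
from a product distribution, then so does a classical nondeterministic protocol of cost $Q+O(1)$
(Theorem~\ref{thm:nondet}).

In two cases we can dispense with nondeterminism. In the first, Alice's input is a uniformly random
unit vector, she sends $k$ copies of the corresponding state, and Bob sends any $q$ qubits. Whatever
dependence between the inputs the referee detects is then detected by a classical one-way protocol of
cost polynomial in $k$ and $q$, regardless of the dimension (Theorem~\ref{thm:copies}).
In the second, Alice prepares her message by making $T$ quantum queries to a uniformly random string.
Here $q^{O(T)}$ classical bits reproduce the referee's behavior, however the two inputs are correlated
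(Theorem~\ref{thm:queries}).

These results fall short of answering the question above. They leave room for a separation whose
classical lower bound uses only one side of the rectangle estimate, uses a reference distribution that
is far from a product, or does not go through individual rectangles at all. A natural next step is to
remove the nondeterminism from Theorem~\ref{thm:nondet} at polynomial cost. Another is to prove
Theorem~\ref{thm:copies} for two correlated distributions.

\section{Proof Sketch}

All four theorems are derived in Section~\ref{sec:comm} from three technical statements.
The first of these is the following; its formal version is Theorem~\ref{thm:main}.

\begin{theorem}[Informal]
Suppose two input distributions differ on each rectangle by at most $\kappa$ times its weight under a
product distribution, plus an error much smaller than $2^{-Q}$. Then a bare protocol of cost $Q$
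distinguishes them with advantage at most about $\sqrt{\kappa}$.
\end{theorem}

The referee may perform any entangled measurement, and we make no attempt to analyze it. Instead we
bound his advantage by a weighted Hilbert--Schmidt norm of the state that he receives. The square of this
norm is an average, over two independent inputs $(x,y)$ and $(x',y')$, of the overlap between the
corresponding pairs of messages. Since the messages are unentangled, the overlap is a product
\[ a(x,x')\, b(y,y') \]
of two \emph{nonnegative} numbers. Now fix $(x',y')$. As a function of $(x,y)$, the product is a positive
combination of rectangles, namely the products of level sets of $a$ and $b$. The total weight of
the combination is about $2^Q$, and its mean under the product distribution is exactly $1$. So the
hypothesis applies to it directly.

The weighted norm is a standard tool in quantum cryptography~\cite{Ren05}, and $a(x,\cdot)$ is the outcome
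density of the ``pretty good measurement''~\cite{HW94} on Alice's message. K\"onig and
Terhal~\cite{KT08} used that measurement to replace quantum side information by classical side
information, and Kasher and Kempe~\cite{KK12} studied extractors with two sources of quantum side information.
What we add is the reading of the product $ab$ as a combination of rectangles.

We make two remarks. First, the argument must fail for one-way protocols, by~\cite{KR11}, and it is easy to
see where. If the referee is given $y$ itself, the level sets of $b$ are single columns, and the hypothesis
says nothing about such thin rectangles. Second, with shared entanglement the overlap does not factor.

\myparagraph{The swap test}
It may help to see the argument on quantum fingerprinting~\cite{BCWW01}. Suppose that each player holds a
uniformly random unit vector in $\CC^n$ and sends it. Then $a(u,u')=b(u,u')=n|\langle u,u'\rangle|^2$. The
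average of $ab$ is $1$ if the two vectors are independent, and $2n/(n+1)$ if they are equal. The excess
comes from the rectangles in which both vectors lie in one cap around $u'$, and these are indeed
heavier under the second distribution.

\medskip
In this example the classical players can find such a rectangle without help. Our second statement
says that this is always so when Alice sends copies of a random vector. Its formal version is
Theorem~\ref{thm:list}.

\begin{theorem}[Informal]
If the referee can detect that Bob's $q$ qubits are correlated with $k$ copies of a random vector $u$, then
Bob can write down $2^{\tilde O(k)}$ vectors, one of which has overlap at least about $1/(kq)$ with $u$.
\end{theorem}

Here $\tilde O$ hides a factor of $\log q$. Bob can test all of these vectors against one short sketch of
$u$. To prove the statement we expand $a$ in spherical harmonics. Hypercontractivity, used as
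in~\cite{KKL88,KR11}, shows that level $j$ contributes at most about $(kq)^j$. If no short list achieves
overlap $\theta$, we gain a further factor $\theta^j$, and the sum over $j\ge1$ is small. The third statement,
Theorem~\ref{thm:degree}, applies hypercontractivity to $a$ in a cruder way and needs no list.

\section{Preliminaries}

\myparagraph{General}
Logarithms are natural, and $C$ denotes a universal constant that may differ between occurrences.
All sets and maps are assumed measurable. A \emph{rectangle} in $X\times Y$ is a set $A\times B$. For a
signed measure $\Delta$ we write $\Delta(p)=\int p \d\Delta$, and $\|\Delta\|$ for its total variation. Thus
the difference of two probability measures with disjoint supports has $\|\Delta\|=2$.

\myparagraph{Sketching inner products}
We use the following standard fact (compare~\cite{KNR99}).

\begin{lemma}\label{lem:sketch}
Let $0<\theta,\gamma<1/2$. Using shared randomness, every unit vector in a finite-dimensional Hilbert space
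can be assigned a string of $C\theta^{-2}\log(1/\gamma)$ bits with the following property. For any fixed $u,v$, their
two strings give an estimate of ${\rm Re}\langle u,v\rangle$ that is within $\theta$, except with probability $\gamma$.
\end{lemma}
\begin{proof}
Record the signs of ${\rm Re}\langle u,g\rangle$ for independent Gaussian vectors $g$. The signs for $u$ and $v$
differ with probability proportional to $\arccos {\rm Re}\langle u,v\rangle$. Apply Hoeffding's inequality.
\end{proof}

\myparagraph{Hypercontractivity}
Call a finite-dimensional space of real functions on a probability space \emph{$j$-hypercontractive} if
$\|g\|_r\le (r-1)^j\|g\|_2$ for all of its elements $g$ and all $r\ge2$. Polynomials of degree at most $2j$ form
such a space, both in Gaussian variables and on the uniform cube $\{\pm1\}^n$. On the cube they also satisfy
$\|g\|_2\le e^{2j}\|g\|_1$. See~\cite[Theorems 9.21 and 9.22 and Chapter 11]{OD14}.
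The next lemma is the usual consequence, going back to~\cite{KKL88}.

\begin{lemma}\label{lem:level}
Suppose $\|h\|_1\le1$ and $\|h\|_\infty\le e^{\ell}$, where $\ell\ge2$. Then the orthogonal projection $g$ of $h$
onto a $j$-hypercontractive space satisfies $\|g\|_2\le e\,\ell^j$.
\end{lemma}
\begin{proof}
We have $\|h\|_{\ell/(\ell-1)}\le\|h\|_1^{1-1/\ell}\|h\|_\infty^{1/\ell}\le e$. By H\"older's inequality,
$\|g\|_2^2=\langle h,g\rangle\le e\|g\|_\ell\le e\,\ell^j\|g\|_2$.
\end{proof}

\section{Communication Complexity}\label{sec:comm}

In this section we state our results and derive them from the theorems proved in the next three sections.

\begin{definition}
A \emph{bare protocol} consists of density matrices $\rho_x$ on $q_A$ qubits, density matrices $\sigma_y$ on
$q_B$ qubits, and an operator $0\le M\le I$. Its cost is $Q=q_A+q_B$, and it accepts $(x,y)$ with probability
\[ p(x,y)=\tr\big(M(\rho_x\otimes\sigma_y)\big). \]
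The messages and $M$ may also depend on a shared random string, in which case $p$ is averaged over it.
The protocol computes a partial Boolean function if it errs with probability at most $1/3$ on every legal input.
\end{definition}

The first two results rest on the following inequality, which is proved in Section~\ref{sec:rect}.

\begin{theorem}\label{thm:main}
Let $\pi=\pi_X\times\pi_Y$ be a product probability measure, and let $\Delta$ be a finite signed measure such that
\begin{equation}\label{eq:hyp}
|\Delta(R)|\le\kappa\,\pi(R)+\delta\qquad\text{for every rectangle }R.
\end{equation}
Then for every bare protocol of cost $Q$ and every $0<\eta<1$,
\[ |\Delta(p)|\le\sqrt{\|\Delta\|\,\big(\kappa+2^Q\delta/\eta^2\big)\big(\pi(p)+2\eta\big)}+2\eta\|\Delta\|. \]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $0\le\kappa<1$. Let $f$ be a partial function, and let $\mu_0,\mu_1$ be probability measures on $f^{-1}(0)$ and
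$f^{-1}(1)$. Suppose that for some product probability measure $\pi$,
\[ |\mu_1(R)-\mu_0(R)|\le\kappa\,\pi(R)+2^{-L}\qquad\text{for every rectangle }R. \]
Then every bare protocol for $f$ has cost at least $c_\kappa L-C_\kappa$, where $c_\kappa,C_\kappa>0$ depend only on $\kappa$.
\end{theorem}
\begin{proof}
Choose $0<\eta<1/6$ so that $(1-6\eta)^2\ge(1+4\eta)(1+\kappa)/2$. By repetition, a protocol of cost $Q$ gives one with
error at most $\eta$ and cost $Q'\le CQ\log(1/\eta)$. Put $\Delta=\mu_1-\mu_0$, so that $|\Delta(p)|\ge1-2\eta$. Replacing $M$ by
$I-M$ does not change $|\Delta(p)|$, so we may assume that $\pi(p)\le1/2$. Theorem~\ref{thm:main} gives
\[ 1-6\eta\le\sqrt{(1+4\eta)\big(\kappa+2^{Q'-L}/\eta^2\big)}. \]
Hence $2^{Q'-L}\ge\eta^2(1-\kappa)/2$.
\end{proof}

Note that $\pi$ need not be supported on legal inputs. Let us check that the theorem covers the method
of~\cite{KR11}. Their Theorem~6.1 states, with $\delta=C\exp(-cn^{1/3})$ for a universal $c>0$, that if a subset of the
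real sphere $S^{n-1}$ has measure $\alpha\ge\delta$, then its measure within a random subspace of dimension $n/2$ lies in
$(1\pm0.1)\alpha$, except with probability $\delta$. Let $\mu_1$ be the law of a random subspace $H$ together with a random unit vector in $H$,
let $\mu_0$ be the same with the vector in $H^\perp$, and let $\pi$ make the two independent. Integrating over
$H\in B$ gives $|\mu_i(A\times B)-\pi(A\times B)|\le0.1\,\pi(A\times B)+\delta$ for $i=0,1$, and this is trivially true
when $A$ has measure less than $\delta$. So the hypothesis of Theorem~\ref{thm:lower} holds with $\kappa=0.2$ and
$L=\Omega(n^{1/3})$. In the same way, any problem whose classical hardness follows from such a sampling theorem
is hard for bare protocols.

The next theorem is the nondeterministic simulation. Recall that a nondeterministic protocol of cost $m$ is a
union of $2^m$ rectangles.

\begin{theorem}\label{thm:nondet}
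Let $\mu$ be a probability measure, $\pi$ a product probability measure, and $0<\eps<1$. Suppose that a bare protocol of
cost $Q$ has $\mu(p)\ge1-\eps$ and $\pi(p)\le\eps$. Then some union $U$ of at most $2^Q/\eps^2$ rectangles satisfies
\[ \mu(U)\ge1-12\sqrt\eps\qquad\text{and}\qquad\pi(U)\le\sqrt\eps. \]
\end{theorem}
\begin{proof}
Put $\kappa=\eps^{-1/2}$ and $\delta=\eps^22^{-Q}$. Start with $U=\emptyset$. While there is a rectangle $R$ with
$\mu(R\setminus U)>\kappa\pi(R)+\delta$, add it to $U$. The sets $R\setminus U$ met along the way are disjoint. Hence there are
at most $1/\delta$ steps, and at the end $\pi(U)\le1/\kappa$.

The restriction $\Delta$ of $\mu$ to the complement of $U$ now satisfies~\eqref{eq:hyp}. Let $s$ be its mass.
Then $\Delta(p)\ge s-\eps$, and Theorem~\ref{thm:main} with $\eta=\eps$ gives
\[ s\le3\eps+\sqrt{3\eps(\kappa+1)s}\le3\eps+\sqrt{6s\sqrt\eps}\le3\eps+s/2+3\sqrt\eps. \]
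Therefore $s\le12\sqrt\eps$.
\end{proof}

We turn to the randomized simulations. For the rest of this section, and in Sections~\ref{sec:copies}
and~\ref{sec:degree}, Bob's input set $Y$ is finite, he sends $q\ge1$ qubits, and
\[ 0<\eps<1/3,\qquad \ell=q+\log(1/\eps). \]

\begin{theorem}\label{thm:copies}
Let $\mu$ be a distribution of pairs $(u,y)$ in which $u$ is a uniformly random unit vector in $\CC^n$, and let $\pi$ be the
product of its marginals. Consider a bare protocol in which Alice sends $u^{\otimes k}$, or any state prepared from
$u^{\otimes k}$. Then there is a classical one-way protocol with shared randomness, of cost polynomial in $k$, $q$ and $1/\eps$,
whose acceptance probability $p'$ satisfies
\[ \mu(p')-\pi(p')\ge|\mu(p)-\pi(p)|-8\eps. \]
\end{theorem}
\begin{proof}
The preparation can be left to the referee, and the shared randomness can be fixed without decreasing
$|\mu(p)-\pi(p)|$. Put
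\begin{equation}\label{eq:param}
\theta=\frac{\eps^2}{k\ell},\qquad N=\frac{(1+\ell)^{2k}}{\eps^4}.
\end{equation}
Theorem~\ref{thm:list} below provides lists $V_y$ of at most $N$ unit vectors such that the event
\begin{equation}\label{eq:event}
E=\{(u,y)\,;\ |\langle u,v\rangle|>\theta\text{ for some }v\in V_y\}
\end{equation}
has $\mu(E)\ge|\mu(p)-\pi(p)|-5\eps$.

Assume first that $n-1\ge9\theta^{-2}\log(N/\eps)$. Alice sends a sketch of $u$ of $C\theta^{-2}\log(N/\eps)$ bits. We apply
Lemma~\ref{lem:sketch} to $v$ and $iv$ for each $v\in V_y$. Except with probability $\eps$, Bob learns all the numbers
$|\langle u,v\rangle|$ to within $\theta/3$. He accepts if one of his estimates exceeds $2\theta/3$. Then $\mu(p')\ge\mu(E)-\eps$.
For fixed $v$ and uniform $u$, the probability that $|\langle u,v\rangle|>t$ is $(1-t^2)^{n-1}$. Hence
$\pi(p')\le\eps+Ne^{-(n-1)\theta^2/9}\le2\eps$, as required.

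If $n$ is smaller, Alice describes $u$ to within distance $\eps/k$, using $Cn\log(k/\eps)$ bits. This lets Bob compute $p(u,y)$
to within $2\eps$, and he imitates the referee or his negation. In both cases the cost is at most
$C\theta^{-2}\log(N/\eps)\log(k/\eps)$.
\end{proof}

For fixed $\eps$ the cost is $k^3q^2$ up to logarithmic factors. Our last result does not involve a product distribution, and
puts no bound on the length of Alice's message.

\begin{theorem}\label{thm:queries}
Let $\mu$ be a distribution on $\{\pm1\}^n\times Y$ whose first marginal is uniform. Consider a bare protocol in which Alice prepares
her message with $T\ge1$ quantum queries to $x$. Then there is a classical simultaneous protocol with shared randomness, of cost
$(C\ell)^{2T}\eps^{-4}\log(1/\eps)$, whose acceptance probability $p'$ satisfies $\mu(|p-p'|)\le4\eps$.
\end{theorem}
\begin{proof}
It is enough to treat each value of the shared randomness separately. The entries of $\rho_x$ are polynomials in $x$ of degree at
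most $2T$~\cite{BBC01}. Theorem~\ref{thm:degree} below gives real vectors $a_x,w_y$ of norms at most $K_1=e^{2T}$ and
$K_2=e\ell^T/\eps$ whose inner product is within $2\eps$ of $p$ in $L^1(\mu)$. Complete $a_x/K_1$ and $w_y/K_2$ to unit vectors, using
a different new coordinate for each. The players send sketches of these as in Lemma~\ref{lem:sketch}, with $\theta=\eps/(K_1K_2)$ and
$\gamma=\eps$. The referee estimates $\langle a_x,w_y\rangle$, moves the estimate to the nearest point of $[0,1]$, and accepts with that
probability.
\end{proof}

In particular, suppose that $f(x,y)$ depends only on the coordinatewise product of $x$ and $y$. Multiplying both inputs by a shared random
string makes Alice's input uniform. By the minimax theorem and repetition, a bare protocol for $f$ in which Alice makes $O(1)$ queries then yields a
worst-case classical protocol of cost polynomial in $q$.

\section{Product States and Rectangles}\label{sec:rect}

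In this section we prove Theorem~\ref{thm:main}. We begin with a lemma that is also used in the next two sections.

\myparagraph{The kernels}
Fix a protocol without shared randomness and a product probability measure $\pi=\pi_X\times\pi_Y$. Let
$\bar\rho=\int\rho_x\d\pi_X$ and $\bar\sigma=\int\sigma_y\d\pi_Y$, and assume that both are invertible. Define
\[ a(x,x')=\tr\big(\rho_x\bar\rho^{-1/2}\rho_{x'}\bar\rho^{-1/2}\big),\qquad
   b(y,y')=\tr\big(\sigma_y\bar\sigma^{-1/2}\sigma_{y'}\bar\sigma^{-1/2}\big). \]
The kernel $a$ is symmetric. It is the expectation in the state $\rho_x$ of a positive semidefinite operator of norm at most
$\|\bar\rho^{-1}\|$, and averaging over $x$ replaces $\rho_x$ by $\bar\rho$. Therefore
\begin{equation}\label{eq:kernel}
0\le a(x,x')\le\|\bar\rho^{-1}\|,\qquad\int a(x,x')\d\pi_X(x)=1\quad\text{for every }x'.
\end{equation}
The same holds for $b$.

\begin{lemma}\label{lem:collision}
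For every finite signed measure $\Delta$ on $X\times Y$,
\[ \Delta(p)^2\le\pi(p)\iint a(x,x')\,b(y,y')\d\Delta(x,y)\d\Delta(x',y'), \]
and the double integral is nonnegative.
\end{lemma}
\begin{proof}
Put $\tau=\bar\rho\otimes\bar\sigma$ and $Z=\int\rho_x\otimes\sigma_y\d\Delta$. Then $\Delta(p)=\tr(MZ)$ is the Hilbert--Schmidt inner
product of $\tau^{1/4}M\tau^{1/4}$ and $\tau^{-1/4}Z\tau^{-1/4}$. By the Cauchy--Schwarz inequality,
\[ \Delta(p)^2\le\tr\big(M\tau^{1/2}M\tau^{1/2}\big)\cdot\tr\big(Z\tau^{-1/2}Z\tau^{-1/2}\big). \]
Since $M\le I$ and $\tau^{1/2}M\tau^{1/2}\ge0$, the first factor is at most $\tr(M\tau)=\pi(p)$. The second factor is a squared norm.
Expanding both copies of $Z$, and using that the trace of a tensor product is the product of the traces, we see that it equals the
double integral.
\end{proof}

\myparagraph{Adding noise}
To make the kernels bounded we replace Bob's message by
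\begin{equation}\label{eq:noise}
(1-\eta)\sigma_y+\eta\,2^{-q_B}I.
\end{equation}
This changes $p$ by at most $\eta$ at every point. Afterwards $\bar\sigma\ge\eta2^{-q_B}I$, so $b\le2^{q_B}/\eta$.
The same can be done to Alice's message.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claimed bound is concave in $\pi(p)$, so it is enough to prove it for each value of the shared randomness. Add noise $\eta$ to both
messages, and let $\tilde p$ be the new acceptance probability. Then $|\tilde p-p|\le2\eta$, and the new kernels are bounded by
$\Lambda_A=2^{q_A}/\eta$ and $\Lambda_B=2^{q_B}/\eta$.

Fix $(x',y')$ and consider the rectangles
\[ R_{s,t}=\{x\,;\ a(x,x')>s\}\times\{y\,;\ b(y,y')>t\}. \]
Because the kernels are nonnegative,
\[ a(x,x')\,b(y,y')=\int_0^{\Lambda_A}\!\!\int_0^{\Lambda_B}1_{R_{s,t}}(x,y)\d t\d s. \]
Integrating this identity against $\pi$ and using~\eqref{eq:kernel} shows that $\iint\pi(R_{s,t})\d t\d s=1$.
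Integrating it against $\Delta$ and using~\eqref{eq:hyp} then gives
\[ \Big|\int a(x,x')\,b(y,y')\d\Delta(x,y)\Big|
   \le\int_0^{\Lambda_A}\!\!\int_0^{\Lambda_B}\big(\kappa\,\pi(R_{s,t})+\delta\big)\d t\d s=\kappa+2^Q\delta/\eta^2. \]
This holds for every $(x',y')$. By Lemma~\ref{lem:collision},
\[ \Delta(\tilde p)^2\le\pi(\tilde p)\,\|\Delta\|\,\big(\kappa+2^Q\delta/\eta^2\big). \]
Finally, $\pi(\tilde p)\le\pi(p)+2\eta$ and $|\Delta(p)-\Delta(\tilde p)|\le2\eta\|\Delta\|$.
\end{proof}

\section{Copies of a Random Vector}\label{sec:copies}

In this section we construct the lists used in the proof of Theorem~\ref{thm:copies}. Write $\nu$ for the uniform probability
measure on the unit sphere of $\CC^n$.

\begin{theorem}\label{thm:list}
Let $\mu$ have marginals $\nu$ and $\mu_Y$, let $\pi=\nu\times\mu_Y$, and let $\theta,N$ be as in~\eqref{eq:param}. There are lists
$V_y$ of at most $N$ unit vectors such that the event $E$ in~\eqref{eq:event} satisfies
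\[ |\mu(p)-\pi(p)|\le\mu(E)+5\eps \]
for every bare protocol in which Alice sends $u^{\otimes k}$ and Bob sends $q$ qubits.
\end{theorem}

We first recall the harmonic analysis that we need. Write $n^{(j)}=n(n+1)\cdots(n+j-1)$.

\myparagraph{Spherical harmonics}
The space $L^2(\nu)$ is the orthogonal sum of the spaces $\cH_{i,j}$ of harmonic polynomials that are homogeneous of degree $i$ in $z$
and of degree $j$ in $\bar z$; see~\cite[Section 12.2]{Rud80}. Each $g\in\cH_{j,j}$ can be written uniquely as
\[ g(z)=\tr\big(G\,(zz^*)^{\otimes j}\big), \]
where $G$ is an operator on $\Sym^j(\CC^n)$. Harmonicity says that the partial trace of $G$ over any one factor vanishes.

Let $z$ be a standard complex Gaussian vector. Then $z/|z|$ has law $\nu$ and is independent of $|z|$, and $\EE|z|^{2j}=n^{(j)}$. The
Gaussian $L^r$ norm of $g$ is thus its $L^r(\nu)$ norm multiplied by the $L^r$ norm of $|z|^{2j}$, and this last factor increases with $r$.
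It follows from Gaussian hypercontractivity that the real elements of $\cH_{j,j}$ form a $j$-hypercontractive space under $\nu$.

\myparagraph{The Berezin transform}
We regard Alice's message as a state on $\Sym^k(\CC^n)$, a space of dimension $D=n^{(k)}/k!$. Then $\bar\rho=I/D$ and
$a(u,u')=D|\langle u,u'\rangle|^{2k}$. The operator
\[ (Bh)(u)=\int a(u,u')\,h(u')\d\nu(u') \]
is known as the Berezin transform. Its kernel is unchanged when $u'$ is multiplied by a phase, so it annihilates $\cH_{i,j}$ for $i\ne j$.
The remaining eigenvalues are classical. We compute them along with the estimate that we need.

\begin{lemma}\label{lem:berezin}
Let $g\in\cH_{j,j}$. If $j>k$ then $Bg=0$. If $1\le j\le k$, then for every finite positive measure $\lambda$ on the sphere,
\[ |\lambda(Bg)|\le\binom kj\,\|g\|_2\,\Big(\iint|\langle u,u'\rangle|^{2j}\d\lambda(u)\d\lambda(u')\Big)^{1/2}. \]
\end{lemma}
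\begin{proof}
We use Wick's formula, which sums over all ways of pairing the factors $z$ with the factors $\bar z$. A pairing that joins two factors of the
same copy of $g$ contributes zero, since it takes a partial trace of $G$. In $\EE\big[|\langle u,z\rangle|^{2k}g(z)\big]$ there is no other
pairing if $j>k$. If $j\le k$ there are $k!^2/(k-j)!$ others, and each contributes $g(u)$. Likewise $\EE|g(z)|^2=j!^2\|G\|_{\rm HS}^2$.
Dividing by the moments of $|z|$, we obtain
\[ Bg=\frac{k!}{(k-j)!\,(n+k)^{(j)}}\;g,\qquad\|G\|_{\rm HS}=\frac{\sqrt{n^{(2j)}}}{j!}\,\|g\|_2. \]
Now $\lambda(g)=\tr(GS)$, where $S=\int(uu^*)^{\otimes j}\d\lambda$, and $\|S\|_{\rm HS}^2$ is the double integral in the statement. Hence
\[ |\lambda(Bg)|\le\binom kj\frac{\sqrt{n^{(2j)}}}{(n+k)^{(j)}}\,\|g\|_2\,\|S\|_{\rm HS}. \]
The fraction is at most $1$, because $n^{(2j)}=n^{(j)}(n+j)^{(j)}$ and $j\le k$.
\end{proof}

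\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $\mu_y$ be the law of $u$ given $y$. For a unit vector $v$, call $\{u\,;\ |\langle u,v\rangle|>\theta\}$ the cap of $v$. We build $V_y$
greedily: while some cap has $\mu_y$-measure more than $1/N$ outside the caps already chosen, we add its center. This takes at most $N$ steps.
Let $\lambda_y$ be the restriction of $\mu_y$ to the complement of the chosen caps. Every cap has $\lambda_y$-measure at most $1/N$, so
\begin{equation}\label{eq:spread}
\iint|\langle u,u'\rangle|^{2j}\d\lambda_y(u)\d\lambda_y(u')\le\theta^{2j}+1/N\qquad(j\ge1).
\end{equation}

Let $\mu'$ be the restriction of $\mu$ to the complement of $E$, and let $\pi'$ be the product of $\nu$ with the $Y$-marginal of $\mu'$.
Put $\Delta=\mu'-\pi'$. Both $\mu-\mu'$ and $\pi-\pi'$ are positive measures of mass $\mu(E)$, and $0\le p\le1$. Hence
\[ |\mu(p)-\pi(p)|\le\mu(E)+|\Delta(p)|, \]
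and it remains to show that $|\Delta(p)|\le5\eps$. We may assume that there is no shared randomness. Add noise $\eps$ to Bob's message as
in~\eqref{eq:noise}. This changes $\Delta(p)$ by at most $2\eps$ and ensures that $b\le e^\ell$. We will show that afterwards $|\Delta(p)|\le3\eps$.

For each $y$ define a function $h_y$ on the sphere by
\[ \int_Ah_y\d\nu=\int_{A\times Y}b(y,y')\d\mu'(u',y'). \]
Since $\mu'\le\mu$, the right hand side is at most $e^\ell\nu(A)$, so $h_y$ exists and $0\le h_y\le e^\ell$. By~\eqref{eq:kernel} we have
$\nu(h_y)\le1$. If $\mu'$ is replaced by $\pi'$ in this definition, the resulting function is the constant $\nu(h_y)$. Let $g_{y,j}$ be the
projection of $h_y$ onto $\cH_{j,j}$, which is a real function. Then
\[ \int a(u,u')\,b(y,y')\d\Delta(u',y')=B\big(h_y-\nu(h_y)\big)(u)=\sum_{j=1}^k(Bg_{y,j})(u). \]
The right hand side has mean zero under $\nu$, so its integral against $\pi'$ vanishes. Lemma~\ref{lem:collision} therefore gives
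\[ \Delta(p)^2\le\int\sum_{j=1}^k\lambda_y(Bg_{y,j})\d\mu_Y(y). \]
By Lemma~\ref{lem:level}, $\|g_{y,j}\|_2\le e\ell^j$. Combining this with Lemma~\ref{lem:berezin} and~\eqref{eq:spread}, we get
\[ \Delta(p)^2\le e\sum_{j=1}^k\binom kj\ell^j\big(\theta^j+N^{-1/2}\big)
   \le e\big((1+\ell\theta)^k-1\big)+e\,(1+\ell)^kN^{-1/2}. \]
By~\eqref{eq:param} the first term is at most $e(e^{\eps^2}-1)\le2e\eps^2$ and the second equals $e\eps^2$.
Thus $\Delta(p)^2\le9\eps^2$.
\end{proof}

\section{Messages of Low Degree}\label{sec:degree}

It remains to supply the vectors used in the proof of Theorem~\ref{thm:queries}.

\begin{theorem}\label{thm:degree}
Let $\mu$ be a distribution on $\{\pm1\}^n\times Y$ whose first marginal is uniform. Consider a bare protocol without shared randomness in which
the entries of $\rho_x$ are polynomials of degree at most $2T$ and Bob sends $q$ qubits. Then there are real vectors $a_x,w_y$ with
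$\|a_x\|\le e^{2T}$ and $\|w_y\|\le e\ell^T/\eps$ such that
\[ \int\big|p(x,y)-\langle a_x,w_y\rangle\big|\d\mu\le2\eps. \]
\end{theorem}
\begin{proof}
Let $\pi$ be the product of the marginals of $\mu$. Restrict Alice's space to the support of $\bar\rho$, which contains the support of every
$\rho_x$. Add noise $\eps$ to Bob's message, so that $b\le e^\ell$. It is now enough to approximate the new $p$ to within $\eps$.

Our vectors lie in $L^2(\{\pm1\}^n)$. Take $a_x=a(x,\cdot)$. By~\eqref{eq:kernel} this is a nonnegative function of mean $1$, and it has degree
at most $2T$. Hence $\|a_x\|_2\le e^{2T}$. Let $\cK$ be the compact convex set of all functions $(x,y)\mapsto\langle a_x,w_y\rangle$ in which
$\|w_y\|_2\le e\ell^T/\eps$ for every $y$.

Fix a function $\varphi:\{\pm1\}^n\times Y\to[-1,1]$, and put $\Delta=\varphi\mu$ and $t=\Delta(p)$. For $(x',y')$ drawn from $\mu$, let
\[ h_y(x')=\EE\big[\varphi(x',y')\,b(y,y')\ \big|\ x'\big]. \]
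Then $\|h_y\|_1\le1$ and $\|h_y\|_\infty\le e^\ell$. By Lemma~\ref{lem:level}, the part $g_y$ of $h_y$ of degree at most $2T$ satisfies
$\|g_y\|_2\le e\ell^T$. Since $a_x$ has degree at most $2T$,
\[ \int a(x,x')\,b(y,y')\d\Delta(x',y')=\langle a_x,h_y\rangle=\langle a_x,g_y\rangle. \]
The function $F(x,y)=\langle a_x,g_y\rangle/\eps$ belongs to $\cK$, and Lemma~\ref{lem:collision} gives $\Delta(F)\ge t^2/\eps\ge t-\eps/4$.

We have shown that for every $\varphi$ some $F\in\cK$ has $\int\varphi\,(p-F)\d\mu\le\eps/4$. By the minimax theorem a single $F\in\cK$ works
for all $\varphi$, which means that $\int|p-F|\d\mu\le\eps/4$.
\end{proof}

\end{document}
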